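\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\disc}{disc}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rad}{\mathfrak{r}}

\begin{document}
\title{Symplectic lattices and $L$-polynomials of\\ Van der Geer--Van der Vlugt curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
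\maketitle

\begin{abstract}
We compute the $L$-polynomial of a Van der Geer--Van der Vlugt curve over any finite field containing its coefficients. No rationality condition is imposed on its automorphisms, and characteristic two is included. We deduce over which extensions the curve is maximal or minimal. We also determine all the polynomials which occur as $L$-polynomials of these curves over a given finite field.
\end{abstract}

\section{Introduction}

Fix a prime number $p_0$, a power $p$ of $p_0$ and a power $q=p^s$ of $p$. We write $\F$ for an algebraic closure of $\F_q$ and $\Fr_q$ for the geometric Frobenius element. We choose a prime $\ell\ne p_0$ and identify $\overline{\mathbb{Q}}_\ell$ with $\mathbb{C}$. Throughout, $\psi$ denotes a non-trivial additive character of $\F_p$.

Take $R(x)=\sum_{i=0}^e a_ix^{p^i}\in\F_q[x]$ with $e\ge1$ and $a_e\ne0$. The Van der Geer--Van der Vlugt curve $\overline{C}_R$ is the smooth projective model of $C_R\colon y^p-y=xR(x)$. Its $L$-polynomial is
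\[
L_{\overline{C}_R/\F_q}(T):=\det(1-\Fr_qT;H^1(\overline{C}_{R,\F},\overline{\mathbb{Q}}_\ell)).
\]
The roots of $R(x)^{p^e}+\sum_i(a_ix)^{p^{e-i}}$ form a symplectic space $V_R$ of dimension $2e$ over $\F_p$. Let $\sigma_R\in\Sp(V_R)$ be the map $v\mapsto v^q$, and let $N$ be its order.

These curves were studied in \cite{GV} and \cite{BHMSSV}. Takeuchi and Tsushima \cite{TT} expressed their Frobenius eigenvalues by Gauss sums and showed that they are minimal over $\F_{q^{4p_0}}$, provided that a maximal abelian subgroup of the Heisenberg group acting on $C_R$ is $\F_q$-rational. This was refined in \cite{ITaT,ITT3} for odd $p_0$ and in \cite{ITT1,ITT2} for $p_0=2$. The papers \cite{ITT2,ITT3} also construct all maximal and minimal members of the family. The formulae in these works require a maximal totally isotropic subspace of $V_R$ to lie in $\F_q$. This is a strong restriction, because it forces $(\sigma_R-1)^2=0$ and $N\mid p_0$.

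In this paper, we remove the restriction in every characteristic, and then solve the inverse problem. The main step is to lift $V_R$ to a lattice of Witt vectors. In characteristic two, the lift detects signs which $\sigma_R$ does not determine.

To state the results, let $W:=W(\F)$ and $\cO:=W(\F_p)$ be the rings of Witt vectors. Let $F$ be the automorphism of $W$ lifting $x\mapsto x^p$, and let $\alpha_i=[a_i]$ be the Teichm\"uller lift of $a_i$. We put
\begin{equation}\label{def}
\begin{gathered}
\cR:=\sum_{i=0}^e\alpha_iF^i,\qquad \cR^*:=\sum_{i=0}^eF^{-i}\circ\alpha_i,\qquad \cE:=\cR+\cR^*,\\
\beta(x,y):=\sum_{1\le j\le i\le e}F^{-j}\bigl(\alpha_iF^i(x)y\bigr),\qquad \omega(x,y):=\beta(x,y)-\beta(y,x).
\end{gathered}
\end{equation}
Then $\Lambda:=\ker(\cE\colon W\to W)$ is a free $\cO$-module of rank $2e$ with symplectic form $\omega$, and $g:=F^s\in\Sp(\Lambda)$ lifts $\sigma_R$.

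If $p_0$ is odd, let $\chi$ be the quadratic character of $\F_p^\times$, viewed also as a character of $\cO^\times$, and let $\gamma_\psi:=\sum_{x\in\F_p}\psi(x^2/2)$. If $p_0=2$, let $\gamma_\psi:=p^{1/2}$, and define $\chi\colon\cO^\times\to\{\pm1\}$ by the rule that $\chi(c)=1$ exactly when the norm of $c$ to $\mathbb{Z}_2$ is $\pm1$ modulo $8$. Writing $\Nr$ for the norm from $W(\F_q)$ to $\cO$, we set
\[
\kappa_\psi(a):=(-\gamma_\psi)^s\chi\bigl(\Nr((-1)^e[a])\bigr)\quad\text{for }a\in\F_q^\times.
\]
This is a quadratic Gauss sum over $\F_q$, up to sign, if $p_0$ is odd. It equals $(-1)^sq^{1/2}$ if $p_0=2$.

Let $h$ be a power of $g$. Choose $u_1,\dots,u_k\in\Lambda$ whose classes form a basis of $\Lambda/((1-h)\Lambda+p_0\Lambda)$. Choose a $k\times k$ matrix $b$ over $\cO$ such that
\begin{equation}\label{b}
b_{ij}-b_{ji}=\omega(u_i,u_j),\qquad b_{ii}\equiv\beta(u_i,u_i)\pmod{2W}.
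\end{equation}
The second condition is empty for odd $p_0$. Let $X(h)$ be the following endomorphism of $\Lambda\oplus\cO^k$, which turns out to be invertible:
\begin{equation}\label{X}
X(h)(v,c):=\Bigl((1-h)v+\sum_jc_ju_j,\ \bigl(\omega(u_i,v)+\sum_jb_{ij}c_j\bigr)_i\Bigr).
\end{equation}
We put $\Theta_\psi(h):=0$ if $p_0=2$ and some $v\in\Lambda$ satisfies $hv\equiv v\pmod 2$ and $\omega(hv,v)\not\equiv0\pmod4$. In all other cases, we put
\begin{equation}\label{Theta}
\Theta_\psi(h):=\chi\bigl((-1)^e\det X(h)\bigr)\gamma_\psi^k.
\end{equation}
This involves only $V_R$ if $p_0$ is odd, and only $\Lambda/8\Lambda$ if $p_0=2$.

\begin{theorem}\label{m1}
For every $R$, and for any choices of $u_i$ and $b$, we have
\[
L_{\overline{C}_R/\F_q}(T)=\prod_{\psi\ne1}\ \prod_{\zeta^{4N}=1}\bigl(1-\zeta\kappa_\psi(a_e)T\bigr)^{m_\psi(\zeta)},
\]
where
\[
m_\psi(\zeta):=\frac1{4N}\sum_{n=1}^{4N}\zeta^{-n}\Theta_\psi(g^n).
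\]
If $p_0$ is odd, then $\Theta_\psi$ is the character of a Weil representation $\rho_\psi$ of $\Sp(V_R)$, and
\[
L_{\overline{C}_R/\F_q}(T)=\prod_{\psi\ne1}\det\bigl(1-\kappa_\psi(a_e)\rho_\psi(\sigma_R)T\bigr).
\]
\end{theorem}

A curve is $\F_{q^n}$-extremal with sign $\delta\in\{\pm1\}$ if every eigenvalue of $\Fr_q^n$ on its first cohomology equals $\delta q^{n/2}$. The sign $-1$ means that it is $\F_{q^n}$-maximal, and the sign $1$ that it is $\F_{q^n}$-minimal.

\begin{theorem}\label{m2}
Let $n\ge1$.
\begin{itemize}
\item[{\rm (1)}] Let $p_0$ be odd. Then $\overline{C}_R$ is $\F_{q^n}$-extremal if and only if $N\mid n$ and $sn$ is even. The sign is $\chi(-1)^{sn/2}\bigl(\frac{a_e}{q}\bigr)^n$, where $\bigl(\frac{\cdot}{q}\bigr)$ is the quadratic character of $\F_q^\times$.
\item[{\rm (2)}] Let $p_0=2$. Then $\overline{C}_R$ is $\F_{q^n}$-extremal if and only if $N\mid n$ and $\omega(g^nv,v)\in4\cO$ for all $v\in\Lambda$. The sign is $\chi(\det(bg^n-{}^tb))$, where $g$ is written in a basis $(u_i)$ of $\Lambda$ and $b$ satisfies \eqref{b}.
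\item[{\rm (3)}] In all cases, $\overline{C}_R$ is $\F_{q^{4N}}$-minimal.
\end{itemize}
\end{theorem}

Part (3) gives the exponent $4p_0$ of \cite{TT} when $N\mid p_0$. Part (1) can also be deduced from \cite[Theorem 1.2]{ITT3}. For $p_0=2$, a different criterion, in terms of a factorization of additive polynomials, is given in \cite{ITT2}.

We turn to the inverse problem. For an automorphism $\sigma$ of an $\F_p$-vector space $V$, let $r(\sigma)$ be the largest dimension of an eigenspace of $\sigma$ on $V\otimes\F$.

For $p_0=2$, we need a finite group $\mathcal{G}$. Let $(V,\theta)$ be the non-split non-degenerate quadratic space of dimension $2e$ over $\F_p$, and let $\psi_0:=(-1)^{\Tr_{\F_p/\F_2}}$. Let $\mathcal{H}$ be the central extension of $V$ by $\{\pm1\}$ in which the elements above $v$ have square $\psi_0(\theta(v))$. The faithful irreducible representation of this extraspecial group embeds it in $\Sp_{p^e}(\mathbb{C})$. Let $\mathcal{G}$ consist of the elements of $\Sp_{p^e}(\mathbb{C})$ which normalize $\mathcal{H}$ and act $\F_p$-linearly on $V$.

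\begin{theorem}\label{m3}
Fix $e\ge1$ and $q=p^s$. The polynomials $L_{\overline{C}_R/\F_q}(T)$ with $\deg R=p^e$ are exactly the following.
\begin{itemize}
\item[{\rm (1)}] For odd $p_0$: the products $\prod_{\psi\neq1}\det(1-\kappa_\psi(a)\rho_\psi(\sigma)T)$, where $a\in\F_q^\times$ and $\sigma\in\Sp_{2e}(\F_p)$ satisfy $r(\sigma)\le s$ and
\begin{equation}\label{sign}
\kappa_\psi(a)\Tr\rho_\psi(\epsilon\sigma)\ne\epsilon\chi(\epsilon)^eq\quad\text{for }\epsilon=\pm1\text{ and all }\psi.
\end{equation}
\item[{\rm (2)}] For $p_0=2$: the polynomials $\det(1-q^{1/2}\varphi T)^{p-1}$, where $\varphi\in\mathcal{G}$ satisfies $\Tr\varphi\ne q^{1/2}$, and the induced automorphism $\sigma$ of $V$ satisfies $r(\sigma)\le s$ and $\dim V^\sigma\equiv s\pmod2$.
\end{itemize}
\end{theorem}

If $s>2e$, all these conditions hold automatically except the parity condition in (2). Theorem \ref{real} is more precise: it determines the conjugacy classes which occur as $\sigma_R$.

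We mention related work and the origins of our tools. Hou \cite{Hou} related the binary exponential sums of $xR(x)$ over different extension fields. Katz and Tiep \cite{KT1,KT2} found Weil representations and extraspecial normalizers as monodromy groups of families of such sums. Hayata and Tsushima \cite{HT} study Frobenius classes on four-dimensional symplectic root spaces. Lemma \ref{hill} is an arithmetic form of the discrete Hill formula (cf.\ \cite{BT}). The matrix $b$ imitates a Seifert matrix, and reading an Arf invariant from a determinant modulo $8$ goes back to Levine \cite{Le}. For the use of Witt vectors of length three in this connection, see \cite{Ta}. Section \ref{sreal} follows the classical local-global method for constructing lattices with a given discriminant form.

\section{Van der Geer--Van der Vlugt curves and lattices}

We use the following facts from \cite[\S2]{TT}. The first cohomology of $\overline{C}_{R,\F}$ is the direct sum of the spaces $H_\psi:=H^1_{\rm c}(\mathbb{A}^1_\F,\mathcal{L}_\psi(xR(x)))$, each of dimension $p^e$. By the Grothendieck trace formula,
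\begin{equation}\label{GL}
\Tr(\Fr_q^n;H_\psi)=-\sum_{x\in\F_{q^n}}\psi\bigl(\Tr_{\F_{q^n}/\F_p}(xR(x))\bigr).
\end{equation}
There is a polynomial $f_R(x,y)$, additive in each variable, such that $f_R(x,v)^p-f_R(x,v)=xR(v)+vR(x)$ for $v\in V_R$. The Heisenberg group $H_R$ consists of the pairs $(v,c)\in V_R\times\F$ with $c^p-c=vR(v)$, with the law
\[
(v,c)(v',c')=(v+v',c+c'+f_R(v,v')).
\]
The element $(v,c)$ acts on $C_{R,\F}$ by a lift of $x\mapsto x+v$. The pairing $\omega_R(v,v'):=f_R(v,v')-f_R(v',v)$ on $V_R$ is non-degenerate. Hence $H_\psi$ is an irreducible representation of $H_R$, in view of its dimension.

\begin{lemma}\label{nonsplit}
Let $p_0=2$. Then $\theta_R(v):=f_R(v,v)$ is a non-split $\sigma_R$-invariant quadratic form on $V_R$ with polar form $\omega_R$. The cup product is an $H_R$-invariant symplectic form on $H_\psi$.
\end{lemma}
\begin{proof}
We have $(v,c)^2=(0,\theta_R(v))$, so $\theta_R$ takes values in $\F_p$. Its invariance and its polar form are then clear. The cup product is perfect on $H_\psi$ because $\psi=\psi^{-1}$. Thus the Frobenius--Schur indicator $p^{-e}\sum_v\psi(\theta_R(v))$ of $H_\psi$ is $-1$. This means that $\theta_R$ is non-split.
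\end{proof}

The computations below are needed for two rings $W$, which we treat together. Each comes with an automorphism $F$, an involution $x\mapsto\bar x$ commuting with $F$, and elements $t,\varpi,\alpha_i$.
\begin{itemize}
\item[(I)] $W=W(\F)$, $\bar x=x$, $t=1$, $\varpi=p_0$, and $\alpha_i\in W(\F_q)$ is a lift of $a_i$.
\item[(II)] $t$ is a variable, $\varpi$ is a prime element of $\F_p[t+t^{-1}]$, and $W$ is the $\varpi$-adic completion of $\F[t^{\pm1}]$. The map $F$ raises the coefficients to the $p$-th power and fixes $t$. The involution fixes $\F$ and inverts $t$. We take $\alpha_i=a_i$.
\end{itemize}
Case (II) is used only in Section \ref{sreal}. In both cases, let $\cO\subset\cO_q$ be the fixed rings of $F$ and $F^s$. Let $\rad$ be the Jacobson radical of $\cO$ and $K:=\cO[1/\varpi]$. The operator $\Sigma:=\sum_{i=0}^{s-1}F^i$ restricts to the trace of $\cO_q/\cO$, and $\Nr$ denotes the norm. We keep the definitions \eqref{def} and put
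\[
g:=tF^s,\qquad \Lambda:=\ker\cE,\qquad M:=\ker(g-1).
\]
The operators $g$ and $\cE$ commute, and $F^s\omega(\bar x,y)=\omega(\overline{gx},gy)$. Telescoping gives
\begin{equation}\label{tel}
(F-1)\beta(x,y)=y\cR x-x\cR^*y,\qquad (F-1)\omega(x,y)=y\cE x-x\cE y.
\end{equation}

\begin{lemma}\label{basic}
\begin{itemize}
\item[{\rm (1)}] Both $\cE$ and $g-1$ are surjective on $W$.
\item[{\rm (2)}] In case (I), $\Lambda/p_0^j\Lambda$ is the kernel of $\cE$ on $W/p_0^jW$, and so $\Lambda/p_0\Lambda=V_R$. In case (II), $\Lambda=V_R\otimes\cO$ and $g=t\sigma_R$ on $\Lambda$. In both cases, $\Lambda$ is free of rank $2e$, the form $\beta$ induces $f_R$ on $V_R$, and $\omega$ is a perfect $\cO$-valued form on $\Lambda$.
\item[{\rm (3)}] We have $M=\mu\cO_q$ for some $\mu\in W^\times$. The form $\langle x,y\rangle:=\Sigma(\bar xy)$ is a perfect hermitian form on $M$, for which $\cR^*$ is adjoint to $\cR$.
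\end{itemize}
\end{lemma}
\begin{proof}
By completeness, it suffices to check (1) modulo $\varpi$. There it follows from the fact that $\F$ is algebraically closed and from Lang's theorem.

The description of $\Lambda$ follows from (1) in case (I), and is clear in case (II). Over $\F$, for $v\in V_R$, the polynomials $\beta(x,v)$ and $f_R(x,v)$ have no constant term and have the same image under $f\mapsto f^p-f$, by \eqref{tel}. So they agree. The form $\omega$ is $\cO$-valued on $\Lambda$ by \eqref{tel}, and it is perfect because $\omega_R$ is.

In case (I), take $\mu=1$. In case (II), Lang's theorem for $(W/\varpi W)^\times$ gives a unit fixed by $g$ modulo $\varpi$, and it lifts to $\mu\in M$ by (1). Then $\bar\mu\mu\in\cO_q^\times$. The trace form of $\cO_q/\cO$ is perfect and $F$-invariant, which gives (3).
\end{proof}

We write $\disc M$ for the Gram determinant of $\langle\ ,\ \rangle$ in an $\cO$-basis.

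\begin{lemma}\label{hill}
We have $\det_\cO(\cE;M)=(-1)^{(s-1)e}\,t^{-e}\Nr(\alpha_e)\det(1-g;\Lambda)$.
\end{lemma}
\begin{proof}
Let $\Phi$ be an $F^{\pm1}$-semilinear endomorphism of a finite free $\cO_q$-module. After extension of scalars from $\cO$ to $\cO_q$, it permutes $s$ blocks cyclically. Hence
\begin{equation}\label{cyc}
{\det}_\cO(1-T\Phi)={\det}_{\cO_q}(1-T^s\Phi^s).
\end{equation}
In particular, $\det(F;M)=(-1)^{s-1}t^{-1}$.

Write $F^e\cE=F^e(\alpha_e)\mathcal{P}$, where $\mathcal{P}$ is monic of degree $2e$ in $F$. Put $\vec x:={}^t(x,Fx,\dots,F^{2e-1}x)$. Let $A$ be the companion matrix of $\mathcal{P}$, so that $(F-A)\vec x={}^t(0,\dots,0,\mathcal{P}x)$. Multiplying $F-A$ on the right by the unitriangular matrix $(F^{i-j})_{i\ge j}$, we find $\det(F-A;M^{2e})=\det(\mathcal{P};M)$. With $\Phi:=F^{-1}\circ A$, formula \eqref{cyc} gives
\[
\det(\cE;M)=\det(F;M)^e\Nr(\alpha_e)\,{\det}_{\cO_q}(1-\Phi^s;M^{2e}).
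\]
The endomorphism $g\Phi^s$ of $W^{2e}$ is $W$-linear. It agrees with $\Phi^s$ on $M^{2e}$, and it sends $\vec v$ to $\overrightarrow{gv}$ for $v\in\Lambda$. An $\cO_q$-basis of $M^{2e}$ is a basis of $W^{2e}$. So are the vectors $\vec v$, for $v$ in a basis of $\Lambda$, since the Moore determinant of a basis of $V_R$ is non-zero. Therefore the last factor equals $\det(1-g;\Lambda)$.
\end{proof}

For $x\in W$ with $(g-1)\cE x=0$, put $m:=\cE x\in M$ and $u:=(g-1)x\in\Lambda$. We call $(m,u)$ a \emph{matched pair}. By Lemma \ref{basic}(1) and the snake lemma, matching defines an isomorphism
\begin{equation}\label{snake}
M/\cE M\simeq\Lambda/(1-g)\Lambda,
\end{equation}
and any two elements whose classes correspond are matched.

\begin{lemma}\label{green}
Assume that $\det(1-g;\Lambda)\in K^\times$. For matched pairs $(m,u)$ and $(m',u')$, we have
\[
\langle m,\cE^{-1}m'\rangle-\omega(\bar u,(1-g)^{-1}u')\in\cO.
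\]
Suppose further that $p_0=2$, that $\varpi=t+t^{-1}$ in case (II), and that the two pairs coincide. Then this element is congruent to $\theta_R(u\bmod\rad)$ modulo $\rad$.
\end{lemma}
\begin{proof}
By Lemma \ref{hill}, $\cE$ is invertible on $M\otimes K$. Let the pairs come from $x$ and $x'$, and put $z:=(g-1)^{-1}u'\in\Lambda\otimes K$. Then $x'-z$ lies in $M\otimes K$ and equals $\cE^{-1}m'$. By \eqref{tel},
\[
\Sigma(z\cE\bar x)=(F^s-1)\omega(\bar x,z)=\omega(\bar x+\bar u,z+u')-\omega(\bar x,z).
\]
It follows that
\[
\langle m,\cE^{-1}m'\rangle+\omega(\bar u,z)=\Sigma(x'\cE\bar x)-\omega(\bar x+\bar u,u').
\]
The left side lies in $K$ and the right side in $W$, so both lie in $\cO$.

Under the further assumptions, we compute in $W/\rad W=\F$, where $t=1$ and the involution is trivial. There $x\cE x=(F-1)\beta(x,x)$. Hence
\[
\Sigma(x\cE x)=\beta(x+u,x+u)-\beta(x,x)=\omega(x,u)+\theta_R(u).
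\]
Since $\omega(x+u,u)=\omega(x,u)$, we obtain the congruence.
\end{proof}

In case (II) of the next lemma, we allow $(\Lambda,g)=(V\otimes\cO,t\sigma)$ for any symplectic $\F_p$-space $V$ and any $\sigma\in\Sp(V)$. In that case we take $u_i\in V$ and $b_{ij}\in\F_p$.

\begin{lemma}\label{border}
Let $u_1,\dots,u_k$ give an $\cO/\rad$-basis of $\Lambda/((1-g)\Lambda+\rad\Lambda)$, and let $b_{ij}-b_{ji}=\omega(u_i,u_j)$. Then the map $X(g)$ in \eqref{X} is invertible. If $\det(1-g)\in K^\times$, the matrix
\[
G:=\bigl(b_{ij}-\omega(u_i,(1-g)^{-1}u_j)\bigr)_{i,j}
\]
is hermitian, and $\det X(g)=\det(1-g)\det G$.
\end{lemma}
\begin{proof}
Put $\bar g:=g$ in case (I) and $\bar g:=t^{-1}\sigma$ in case (II). Its adjoint for $\omega$ is $g^{-1}$. Modulo any maximal ideal of $\cO$, the $u_i$ form a basis of the cokernel of $1-g$, and also of that of $1-\bar g$. Let $(v,c)$ lie in the kernel of the reduction of $X(g)$. Then $c=0$ and $gv=v$. So $v$ is orthogonal to the image of $1-\bar g$ and to all the $u_i$. Hence $v=0$.

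The identity $(1-g)^{-1}+(1-g^{-1})^{-1}=1$ shows that $G$ is hermitian. The last formula holds because $G$ is the Schur complement of $1-g$ in $X(g)$.
\end{proof}

\section{Evaluations of Frobenius traces}

In this section, we are in case (I).

\subsection{Gauss sums of unimodular lattices}

The first lemma is well known (cf.\ \cite{Le} for $p=2$).

\begin{lemma}\label{gauss}
\begin{itemize}
\item[{\rm (1)}] Let $\mathcal{Q}$ be a quadratic form on $\cO^n$ whose polar form has determinant $d\in\cO^\times$. Then $\sum_{x\in\F_p^n}\psi(\mathcal{Q}(x))=\chi(d)\gamma_\psi^n$.
\item[{\rm (2)}] We have $\chi(\disc M)=(-1)^{s-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) For odd $p_0$, diagonalize $\mathcal{Q}$. For $p_0=2$, it is an orthogonal sum of forms $ax^2+xy+cy^2$, of determinant $4ac-1$. The sum attached to such a form is $\psi_0(ac)p$. The norm of $1-4ac$ to $\mathbb{Z}_2$ is congruent to $1-4\Tr_{\cO/\mathbb{Z}_2}(ac)$ modulo $8$. Hence $\chi(4ac-1)=\psi_0(ac)$.

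(2) For a basis $(e_j)$ of $M$, we have $\disc M=\det(F^ie_j)^2$, and $F$ multiplies $\det(F^ie_j)$ by $(-1)^{s-1}$. So $\disc M$ is a square if $s$ is odd. If $s$ is even, its square root generates the unramified quadratic extension of $K$. For odd $p_0$, such a unit is a non-residue. For $p_0=2$, it is a square times $1-4c$ with $\psi_0(c)=-1$.
\end{proof}

Let $Q(x):=\Tr_{\F_q/\F_p}(xR(x))$ for $x\in\F_q$. Its polar form is the reduction of $\langle x,\cE y\rangle$, and has radical $U:=V_R\cap\F_q$. If $p_0$ is odd, then $Q$ vanishes on $U$. If $p_0=2$, the polar form is alternating, so that
\begin{equation}\label{par}
\dim U\equiv s\pmod 2.
\end{equation}

\begin{lemma}\label{van}
Let $p_0=2$, and let $v\in\Lambda$ lift $v_0\in U$. Then $Q(v_0)\equiv\omega(gv,v)/2\pmod2$.
\end{lemma}
\begin{proof}
Choose $x\in W$ such that $y:=v+2x$ lies in $M$. Then $(g-1)x=-(g-1)v/2$. The value $Q(v_0)$ is the reduction of $\langle y,\cE y\rangle/2=\Sigma(y\cE x)$. By \eqref{tel}, modulo $2$ this equals
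\[
\Sigma(v\cE x)=\omega(gx,gv)-\omega(x,v)\equiv\omega((g-1)x,v)=-\omega(gv,v)/2.\qedhere
\]
\end{proof}

\subsection{A formula for the traces}

\begin{proposition}\label{trace}
For all $n\ge1$, we have $\Tr(\Fr_q^n;H_\psi)=\kappa_\psi(a_e)^n\Theta_\psi(g^n)$.
\end{proposition}
\begin{proof}
Replacing $q$ by $q^n$ replaces $g$ and $\kappa_\psi(a_e)$ by their $n$-th powers. So we may take $n=1$. Put $S:=\sum_{x\in\F_q}\psi(Q(x))$.

Suppose that $Q|_U\neq0$. Then $p_0=2$, and $Q\colon U\to\F_p$ is additive and surjective. Hence $S=0$. By Lemma \ref{van}, this is exactly the case in which we defined $\Theta_\psi(g)$ to be zero.

From now on, let $Q|_U=0$. Our plan is to enlarge $M$ to a unimodular lattice with the same Gauss sum. Adding $p_0^j$ to $\alpha_0$, with $j\ge3$, replaces $\cE$ by $\cE+2p_0^j$. By Lemma \ref{basic}(2), this does not change $\Lambda/p_0^3\Lambda$, nor $g$ and $\beta$ on it. We may keep the $u_i$ and $b$ modulo $p_0^3$, so $\Theta_\psi(g)$ is unchanged as well. For a suitable $j$, the new operator is injective on $M$. By Lemma \ref{hill}, we may therefore assume $\det(1-g)\ne0$.

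Choose $m_i\in M$ matched with $u_i$ for $1\le i\le k$, and put
\[
c_{ij}:=\langle m_i,\cE^{-1}m_j\rangle+G_{ij}.
\]
By Lemmas \ref{green} and \ref{border} and by \eqref{b}, this is a symmetric matrix over $\cO$ with diagonal entries in $2\cO$. Hence
\[
\mathcal{Q}(x,y):=\langle x,\cR x\rangle+\sum_iy_i\langle m_i,x\rangle+\frac12\sum_{i,j}c_{ij}y_iy_j
\]
is an $\cO$-valued quadratic form on $M\oplus\cO^k$. In the Gram matrix of its polar form, the Schur complement of the block for $M$ is $G$. By Lemmas \ref{hill} and \ref{border}, the determinant is
\[
\disc M\cdot\det(\cE;M)\det G=(-1)^{(s-1)e}\disc M\cdot\Nr(\alpha_e)\det X(g),
\]
which is a unit.

The reduction of $\mathcal{Q}$ is thus a non-degenerate form on $\F_q\oplus\F_p^k$ extending $Q$. Since $\dim U=k$, the orthogonal complement of $U$ is exactly $\F_q$. So the sum of $\psi\circ\mathcal{Q}$ over any coset of $U$ outside $\F_q$ vanishes, and the total sum is $S$. Lemma \ref{gauss} now gives
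\[
S=(-1)^{s-1}\chi\bigl((-1)^{(s-1)e}\Nr(\alpha_e)\det X(g)\bigr)\gamma_\psi^{s+k}=-\kappa_\psi(a_e)\Theta_\psi(g).
\]
We conclude by \eqref{GL}.
\end{proof}

In particular, $\Theta_\psi(g^n)$ does not depend on the choices made in its definition.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{m1}]
We have $g^N\equiv1\pmod{p_0}$, and hence $g^{4N}\equiv1\pmod8$ if $p_0=2$. So $\Theta_\psi(g^n)$ depends only on $n$ modulo $4N$, and equals $\sum_\zeta m_\psi(\zeta)\zeta^n$. The sequences $(z^n)_{n\geq1}$ for $z\in\mathbb{C}^\times$ are linearly independent. By Proposition \ref{trace}, the eigenvalues of $\kappa_\psi(a_e)^{-1}\Fr_q$ on $H_\psi$ are therefore the $\zeta$, with multiplicities $m_\psi(\zeta)$. The assertion for odd $p_0$ follows from Proposition \ref{trace} and Lemma \ref{weil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{m2}]
All Frobenius eigenvalues have absolute value $q^{1/2}$. So the curve is $\F_{q^n}$-extremal with sign $\delta$ if and only if $\kappa_\psi(a_e)^n\Theta_\psi(g^n)=\delta p^eq^{n/2}$ for all $\psi$. The absolute values of the two sides agree exactly when $N\mid n$ and $\Theta_\psi(g^n)\ne0$. Assume this. Then $(u_i)$ is a basis of $\Lambda$, and
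\[
\det X(g^n)=\det\begin{pmatrix}1-g^n&1\\ b-{}^tb&b\end{pmatrix}=\det(bg^n-{}^tb).
\]
Note that $\det(b-{}^tb)$ is the square of a unit.

If $p_0$ is odd, we get $\Theta_\psi(g^n)=p^e$. When $sn$ is odd, $\kappa_\psi(a_e)^n$ changes sign if $\psi$ is scaled by a non-square, so the curve is not extremal. When $sn$ is even, the relation $\gamma_\psi^2=\chi(-1)p$ gives the sign in (1).

If $p_0=2$, then $sn$ is even by \eqref{par} for $\F_{q^n}$, and $\kappa_\psi(a_e)^n=q^{n/2}$. This proves (2). Taking $n=4N$ in (1) and (2) gives (3).
\end{proof}

\begin{example}
Take $p=q=2$ and $R(x)=x^2$, so that the curve is $y^2+y=x^3$. Then $\cE=F+F^{-1}$ and $g^2=-1$. In a symplectic basis we may take $b=\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$. The determinant in Theorem \ref{m2}(2) is $3$ for $n=2$ and $1$ for $n=4$. We recover the fact that the curve is $\F_4$-maximal and $\F_{16}$-minimal, although $\sigma_R^2=\sigma_R^4=1$.
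\end{example}

\section{Realization of Frobenius classes}\label{sreal}

By a \emph{datum} we mean a non-zero symplectic $\F_p$-space $(V,\omega)$ with an element $\sigma\in\Sp(V)$ and, if $p_0=2$, a $\sigma$-invariant quadratic form $\theta$ with polar form $\omega$. Fix a datum of dimension $2e$ and an element $a\in\F_q^\times$. We say that $R$ \emph{realizes} $(V,a)$ if $V_R\simeq V$ as data and $a_e/a$ is a square in $\F_q$.

\subsection{Local models}

Let $Z:=\F_p[t^{\pm1}]$ and $Z_0:=\F_p[t+t^{-1}]$, with fraction fields $\cK$ and $\cK_0$. The separable quadratic extension $\cK/\cK_0$ splits at infinity and ramifies exactly at $t=\pm1$. We put
\[
P:=\det(1-t\sigma),\qquad d:=(-1)^{(s-1)e}\,t^{-e}\Nr(a)P\in Z_0.
\]
For a prime $\varpi$ of $Z_0$, we use the notation of case (II), and add a subscript $\varpi$ when needed. Note that $M$ does not depend on $R$. A \emph{norm at $\varpi$} is an element $x\bar x$ with $x\in K^\times$. Non-degenerate hermitian spaces over $K$ have orthogonal bases, and are classified by their rank and their determinant modulo norms (\cite[Chapter 10]{Sch}).

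We regard $V$ as a $Z$-module on which $t$ acts by $\sigma^{-1}$. It is the orthogonal sum of its primary components $V_\varpi$, and $V_\varpi$ is identified with the cokernel of $1-t\sigma$ on $V\otimes\cO$. The eigenspaces of $\sigma$ for mutually inverse eigenvalues have equal dimensions. Hence $V_\varpi/\rad V_\varpi$ is free over $\cO/\rad$, say of rank $k=k_\varpi$, and $r(\sigma)=\max_\varpi k_\varpi$.

Lift a basis to $u_1,\dots,u_k\in V_\varpi$. Choose $b$ as in Lemma \ref{border}, with $b_{ii}=\theta(u_i)$ if $p_0=2$. That lemma provides $X=X(t\sigma)$ and $G$. We set $B:=-G^{-1}$.

\begin{lemma}\label{local}
The hermitian matrix $B$ has entries in $\rad$, and $\det B=(-1)^kP/\det X$. The $u_i$ define an isomorphism $\cO^k/B\cO^k\simeq V_\varpi$.
\end{lemma}
\begin{proof}
The determinant is given by Lemma \ref{border}. The lower right block of $X^{-1}$ is $G^{-1}$, so $B$ is integral. If $Y$ is the upper right block of $X^{-1}$, then $XX^{-1}=1$ gives $(1-t\sigma)Y=(u_1,\dots,u_k)B$. Hence the surjection $\cO^k\to V_\varpi$ kills $B\cO^k$, and $B\equiv0\pmod\rad$. The modules $\cO^k/B\cO^k$ and $V_\varpi$ have the same length, because $\det B/P$ is a unit.
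\end{proof}

We call $(V,a)$ \emph{solvable at $\varpi$} if $k\le s$ and there is a hermitian matrix $B'\in\mathrm{GL}_{s-k}(\cO)$ such that
\begin{equation}\label{solv}
\frac{\det B\cdot\det B'}{d\cdot\disc M}
\end{equation}
is a norm at $\varpi$. If $p_0=2$ and $\varpi=t+t^{-1}$, we also require $B'$ to be alternating modulo $\rad$. By Lemma \ref{local}, the element \eqref{solv} is a unit fixed by the involution. So at an unramified prime, solvability just means $k\le s$.

\subsection{Gluing the local models}

Let $\cD:=\F_q[F^{\pm1}]$ be the skew Laurent polynomial ring with $Fc=c^pF$. By Euclidean division, it is a principal right ideal domain. We identify its center with $Z$ by $t=F^{-s}$. Then $D:=\cD\otimes_Z\cK$ is a division algebra of degree $s$ over $\cK$. Let $*$ be its anti-involution which fixes $\F_q$ and inverts $F$.

Since $F^{-s}=t$ on $M$, the completion $\cD_\varpi$ acts on $M$. From $M=\mu\cO_q$ and $\End_\cO(\cO_q)=\bigoplus_{0\le i<s}\cO_qF^i$, we obtain $\cD_\varpi\simeq\End_\cO(M)$. Under this isomorphism, $*$ is the adjoint for $\langle\ ,\ \rangle$, and the reduced norm $\Nrd$ is the determinant.

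\begin{lemma}\label{E0}
There is $E_0\in D^\times$ with $E_0^*=E_0$ such that $\Nrd(E_0)/d$ is a norm at every $\varpi$.
\end{lemma}
\begin{proof}
We use the following consequence of class field theory (\cite[Chapter XIII]{We}). For a separable quadratic extension of global fields, the set of places where a given non-zero element is not a local norm consists of an even number of non-split places. Every such finite set arises from some element.

Let $\mathcal{S}$ be this set for $d$. For $\varpi\in\mathcal{S}$, consider the self-adjoint elements of $D_\varpi$ with $s$ distinct eigenvalues in $\cK_{0,\varpi}$. They form an open subset of the space of self-adjoint elements, and it is non-empty because $M\otimes K$ has an orthogonal basis. If $\mathcal{S}$ is empty, take $E_0=1$. Otherwise, weak approximation gives $y=y^*\in D$ lying in all these open sets.

The reduced characteristic polynomial of $y$ is separable and has coefficients in $\cK_0$. It is irreducible over $\cK$, since $D$ is a division algebra. Thus $L_0:=\cK_0(y)$ has degree $s$ over $\cK_0$, and $L:=\cK(y)$ is quadratic over $L_0$. Each $\varpi\in\mathcal{S}$ splits completely in $L_0$, and the places above it do not split in $L$. Select one place above each $\varpi\in\mathcal{S}$, and take $E_0\in L_0^\times$ which fails to be a local norm from $L$ exactly at the selected places. We have $\Nrd(E_0)=\Nr_{L_0/\cK_0}(E_0)$. By the compatibility of local reciprocity with norms, this element fails to be a norm exactly on $\mathcal{S}$.
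\end{proof}

\begin{proposition}\label{glue}
If $(V,a)$ is solvable at every $\varpi$, then some $R$ realizes it.
\end{proposition}
\begin{proof}
We first construct $R$. By comparing determinants, we see that the hermitian form $\langle x,E_0y\rangle$ on $M_\varpi\otimes K$ has Gram matrix $B\oplus B'$ in some basis. Let $A_\varpi\in D_\varpi^\times$ map $M_\varpi$ onto the lattice spanned by this basis. Almost all $\varpi$ are unramified and satisfy $V_\varpi=0$ and $E_0\in\cD_\varpi^\times$. For these we may take $A_\varpi=1$, after changing $B'$.

The $Z_0$-lattice in $D$ with completions $A_\varpi\cD_\varpi$ is a fractional right ideal of $\cD$, so it equals $A\cD$ for some $A\in D^\times$. Put $E:=A^*E_0A$. For every $\varpi$, the form $\langle x,Ey\rangle$ has Gram matrix $B\oplus B'$ in a basis of $M_\varpi$. Hence $E\in\cD$, and we can write
\[
E=c+\sum_{i\ge1}(a_iF^i+F^{-i}a_i)\qquad(c,a_i\in\F_q).
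\]
If $p_0$ is odd, put $a_0:=c/2$. If $p_0=2$, reduction at $t=1$ shows that $\Tr_{\F_q/\F_p}(xEy)$ is alternating on $\F_q$. This means that $\Tr_{\F_q/\F_p}(cx^2)=0$ for all $x$. So $c=0$, and we put $a_0:=0$. In both cases, $E$ is the operator $\cE$ attached to $R:=\sum a_ix^{p^i}$. Since $V\ne0$, the element $E$ is not a unit of $\cD$, and $\deg R>1$.

Next we identify $V_R$. Fix $\varpi$, and let $m_1,\dots,m_s$ be dual, for $\langle\ ,\ \rangle$, to the above basis of $M_\varpi$. Then $\langle m_i,\cE^{-1}m_j\rangle=-G_{ij}$ for $i,j\le k$. Lemma \ref{local} and \eqref{snake} give isomorphisms of $Z$-modules
\[
V_\varpi\simeq M_\varpi/\cE M_\varpi\simeq V_{R,\varpi};\qquad u_i\mapsto m_i\mapsto u_i'.
\]
By Lemma \ref{green}, the rational function
\[
\omega(u_i,(1-t\sigma)^{-1}u_j)-\omega_R(u_i',(1-t\sigma_R)^{-1}u_j')
\]
has no pole above $\varpi$. It has no other pole, because $u_j$ and $u'_j$ are $\varpi$-primary, and it vanishes at $t=\infty$. So it is zero. Expanding in $t$, we obtain $\omega(u_i,\sigma^nu_j)=\omega_R(u_i',\sigma_R^nu_j')$ for all $n\geq0$. Summing over $\varpi$, we get an isometry $(V,\omega)\simeq(V_R,\omega_R)$ which carries $\sigma$ to $\sigma_R$.

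Let $p_0=2$. Then $\theta_R-\theta$ is additive and $\sigma$-invariant, so it factors through $V/(1-\sigma)V$. This quotient is spanned by the $u_i$ attached to $\varpi=t+t^{-1}$. For them, the congruence in Lemma \ref{green} reads $\theta_R(u_i')=b_{ii}=\theta(u_i)$. Hence $\theta_R=\theta$. The condition on $a_e/a$ is empty in this case.

Let $p_0$ be odd. Lemma \ref{hill} gives $\Nrd(E)/d=\Nr(a_e/a)$. This constant is a norm at the ramified prime $t=1$, so it is a square in $\F_p$. Hence $a_e/a$ is a square in $\F_q$.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{real}
The pair $(V,a)$ is realized by some $R\in\F_q[x]$ if and only if $r(\sigma)\le s$ and the following holds.
\begin{itemize}
\item[{\rm (1)}] If $p_0$ is odd, \eqref{sign} is satisfied.
\item[{\rm (2)}] If $p_0=2$, the form $\theta$ is non-split and $\dim V^\sigma\equiv s\pmod2$.
\end{itemize}
\end{theorem}
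\begin{proof}
We show the necessity. By \eqref{snake}, each $V_{R,\varpi}$ is generated by $s$ elements, so $r(\sigma_R)\le s$. Condition (2) follows from Lemma \ref{nonsplit} and \eqref{par}.

Let $p_0$ be odd. The trace \eqref{GL} for $n=1$ cannot be $q$, because of the term $x=0$. By Proposition \ref{trace} and Lemma \ref{weil}, this is \eqref{sign} for $\epsilon=1$. Take $\lambda\in\F$ with $\lambda^{q-1}=-1$, and put $R'(x):=\lambda R(\lambda x)\in\F_q[x]$. Multiplication by $\lambda$ is an isometry $V_{R'}\to V_R$ which carries $\sigma_{R'}$ to $-\sigma_R$. The leading coefficient is multiplied by $\lambda^{p^e+1}$, whose quadratic character is $(-1)^{(p^e+1)/2}=-\chi(-1)^e$. So the case $\epsilon=1$ for $R'$ is the case $\epsilon=-1$ for $R$.

We show the sufficiency. By Proposition \ref{glue}, it is enough to check solvability at the ramified primes.

Let $p_0$ be odd, and consider the prime $t=\epsilon$. A unit fixed by the involution is a norm exactly when its residue is a square. If $k<s$, we can arrange this for \eqref{solv} by the choice of $B'$. Let $k=s$. The residue $\mu_0$ of $\mu$ satisfies $\mu_0^{q-1}=\epsilon$, so $\chi(\Nr(\mu_0^2))=\epsilon$. By Lemma \ref{gauss}(2), the residue of $\disc M$ has character $(-1)^{s-1}\epsilon$. The residue of $X$ is $X(\epsilon\sigma)$. By Lemma \ref{local}, the residue of \eqref{solv} has character
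\[
(-1)^{s-1}\epsilon\,\chi\bigl((-1)^{s+(s-1)e}\epsilon^e\Nr(a)\det X(\epsilon\sigma)\bigr)
=-\epsilon\chi(\epsilon)^eq^{-1}\kappa_\psi(a)\Theta_\psi(\epsilon\sigma).
\]
By \eqref{sign}, this sign is $1$.

Let $p_0=2$, and consider the prime $t=1$. Here $k=\dim V^\sigma$. Take for $B'$ the sum of $(s-k)/2$ copies of $\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$. Suppose that \eqref{solv} is not a norm. Choose $j\geq1$ and $\lambda\in\F^\times$ of order $p^j+1$ which is not an eigenvalue of $\sigma$. Consider the datum
\[
V':=\F_{p^{2j}},\qquad \theta'(x):=\Tr_{\F_{p^j}/\F_p}(x^{p^j+1}),\qquad\sigma'(x):=\lambda x.
\]
It is non-split, since $\sum_x\psi(\theta'(x))=-p^j$. The element $\varpi':=t^{-j}\det(1-t\sigma')$ is an inert prime of $Z_0$. It is not a norm at $\varpi'$, and it is a norm at all other unramified places. By reciprocity, it is not a norm at $t=1$.

Passing from $V$ to $V\oplus V'$ multiplies $d$ by $\varpi'$. It preserves the matrix $B$ at $t=1$ and the inequality $r\le s$. So $(V\oplus V',a)$ is solvable everywhere, and it is realized by Proposition \ref{glue}. But the sum of two non-split forms is split, which contradicts Lemma \ref{nonsplit}.
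\end{proof}

\begin{proof}[Proof of Theorem \ref{m3}]
Part (1) follows from Theorems \ref{m1} and \ref{real}.

Let $p_0=2$. By Proposition \ref{trace}, the characteristic polynomial of $\Fr_q$ on $H_\psi$ does not depend on $\psi$. By Lemma \ref{nonsplit}, there is an isometry $V_R\simeq V$, and any such isometry lifts to an identification of the image of $H_R$ in $\Sp(H_{\psi_0})$ with $\mathcal{H}\subset\Sp_{p^e}(\mathbb{C})$. Then $\varphi_R:=q^{-1/2}\Fr_q$ lies in $\mathcal{G}$ and induces $\sigma_R^{-1}$. It satisfies the stated conditions by Theorem \ref{real} and the term $x=0$ in \eqref{GL}.

Conversely, let $\varphi$ satisfy these conditions. By Theorem \ref{real}, we can choose $R$ so that $\varphi_R$ and $\varphi$ induce the same automorphism of $V$. An automorphism of $\mathcal{H}$ which is trivial on $V$ is inner. Hence $\varphi\in\varphi_R\mathcal{H}$ by Schur's lemma. Let $v\in V_R$ be the image of $\varphi_R^{-1}\varphi$.

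Choose $x_0,y_0\in\F$ with $x_0^q-x_0=v$ and $y_0^p-y_0=x_0R(x_0)$, and put $c:=\cE x_0\in\F_q$. By \eqref{tel},
\[
\iota(x,y):=(x+x_0,\,y+\beta(x,x_0)+y_0)
\]
is an $\F_p$-equivariant isomorphism over $\F$ from the curve $y^p-y=xR(x)+cx$ to $C_R$. Raising the coefficients of $\iota$ to the $q$-th power changes it by a lift of $x\mapsto x+v$, that is, by an element of $H_R$ above $v$. So the Frobenius of the new curve acts on $H_{\psi_0}$ as $\delta q^{1/2}\varphi$ for some $\delta\in\{\pm1\}$. Thus
\[
S_n(c):=\sum_{x\in\F_{q^n}}(-1)^{\Tr_{\F_{q^n}/\F_2}(xR(x)+cx)}=-\delta^nq^{n/2}\Tr\varphi^n\quad\text{for all }n\ge1.
\]
If $\delta=-1$, then $S_1(c)=q^{1/2}\Tr\varphi\ne q$. So some $x_1\in\F_q$ contributes $-1$ to $S_1(c)$. The substitution $x\mapsto x+x_1$ shows that $S_n(c+\cE x_1)=(-1)^nS_n(c)$. Hence we may assume $\delta=1$. Finally, $cx$ and $c^2x^2$ have the same absolute trace. By \eqref{GL}, the curve attached to $R(x)+c^2x$ has the required $L$-polynomial.
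\end{proof}

\begin{example}
Let $p_0$ be odd. Let $V=\F_{p^{2e}}$ with $\omega(x,y)=\Tr_{\F_{p^{2e}}/\F_p}(cxy^{p^e})$, where $c^{p^e-1}=-1$. Let $\sigma$ be multiplication by an element $\lambda$ of order $p^e+1$. If $z:=\lambda^n\ne1$, then $(-1)^e\det(1-\sigma^n)$ is the norm of $(1-z)^2/z\in\F_{p^e}$. Hence
\[
\Theta_\psi(\sigma^n)=\bigl((1-z)^2/z\bigr)^{(p^e-1)/2}=-(-1)^n.
\]
We have $r(\sigma)=1$, and \eqref{sign} holds by absolute values. So for every $s\geq1$ there is a curve over $\F_q$ with
\[
L_{\overline{C}_R/\F_q}(T)=\prod_{\psi\ne1}\frac{1-(\kappa_\psi(a_e)T)^{p^e+1}}{1+\kappa_\psi(a_e)T}.
\]
It first becomes extremal over the extension of degree $p^e+1$. In particular, the exponent $4N$ in Theorem \ref{m2}(3) cannot be replaced by one depending only on $p$.
\end{example}

\begin{appendices}
\section{Another expression for $\Theta_\psi$}

Let $p_0$ be odd, and let $V$ be a symplectic $\F_p$-space of dimension $2e$. Formulae \eqref{b}--\eqref{Theta}, read over $\F_p$, define $\Theta_\psi(\sigma)$ for every $\sigma\in\Sp(V)$. We have $\Theta_\psi(g^n)=\Theta_\psi(\sigma_R^n)$. Let $\rho_\psi$ be the Weil representation which is attached to $\psi^{-1}$ in the convention of \cite{Th}.

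\begin{lemma}\label{weil}
We have $\Theta_\psi(\sigma)=\Tr\rho_\psi(\sigma)$.
\end{lemma}
\begin{proof}
Let $k=\dim V^\sigma$. Let $w$ be a Gram matrix of the non-degenerate bilinear form $\omega(x,(1-\sigma)y)$ on $V/V^\sigma$. The formula of Thomas \cite[Theorem 1A]{Th} states that
\[
\Tr\rho_\psi(\sigma)=p^{k/2}\bigl(p^{-1/2}\gamma_{\psi^{-1}}\bigr)^{2e-k}\chi(\det w).
\]
The right side equals $\chi((-1)^e\det w)\gamma_\psi^k$. Choose a basis of $V$ whose last $k$ vectors span $V^\sigma$. Multiply the first $2e$ rows of $X(\sigma)$ by the Gram matrix of $\omega$, whose determinant is a square. The result has the shape
\[
\begin{pmatrix}w&0&*\\0&0&A\\ *&-{}^tA&b\end{pmatrix},
\]
and its determinant is $\det w\cdot(\det A)^2$. Hence $\chi(\det X(\sigma))=\chi(\det w)$.
\end{proof}
\end{appendices}

\begin{thebibliography}{99}
\bibitem{BT} S.~Bolotin and D.~Treschev, Hill's formula, Russian Math. Surveys 65 (2010), 191--257.
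\bibitem{BHMSSV} I.~Bouw, W.~Ho, B.~Malmskog, R.~Scheidler, P.~Srinivasan and C.~Vincent, Zeta functions of a class of Artin--Schreier curves with many automorphisms, arXiv:1410.7031.
\bibitem{GV} G.~van der Geer and M.~van der Vlugt, Reed--Muller codes and supersingular curves.~I, Compositio Math. 84 (1992), 333--367.
\bibitem{HT} T.~Hayata and T.~Tsushima, Self-adjoint skew quartics, symplectic monodromy, and zeta functions, arXiv:2611.25159.
\bibitem{Hou} X.-D.~Hou, Explicit evaluation of certain exponential sums of binary quadratic functions, Finite Fields Appl. 13 (2007), 843--868.
\bibitem{ITT1} T.~Ito, D.~Takeuchi and T.~Tsushima, The $L$-polynomials of van der Geer--van der Vlugt curves in characteristic $2$, arXiv:2505.22036.
\bibitem{ITT2} T.~Ito, D.~Takeuchi and T.~Tsushima, Factorization of additive polynomials and van der Geer--van der Vlugt curves in characteristic $2$, arXiv:2605.16729.
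\bibitem{ITT3} T.~Ito, D.~Takeuchi and T.~Tsushima, Factorizations of linearized polynomials and extremal curves in odd characteristic, arXiv:2606.18577.
\bibitem{ITaT} T.~Ito, R.~Tatematsu and T.~Tsushima, Criteria of maximality and minimality of van der Geer--van der Vlugt curves, arXiv:2412.00902.
\bibitem{KT1} N.~M.~Katz and P.~H.~Tiep, Rigid local systems and finite symplectic groups, Finite Fields Appl. 59 (2019), 134--174.
\bibitem{KT2} N.~M.~Katz and P.~H.~Tiep, Moments, exponential sums, and monodromy groups, Forum Math. Sigma 13 (2025), e101.
\bibitem{Le} J.~Levine, Polynomial invariants of knots of codimension two, Ann. of Math. 84 (1966), 537--554.
\bibitem{Sch} W.~Scharlau, Quadratic and Hermitian forms, Springer, 1985.
\bibitem{Ta} D.~Takeuchi, Symmetric bilinear forms and local epsilon factors of isolated singularities in positive characteristic, arXiv:2010.11022.
\bibitem{TT} D.~Takeuchi and T.~Tsushima, Gauss sums and Van der Geer--Van der Vlugt curves, arXiv preprint, May 2023.
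\bibitem{Th} T.~Thomas, The character of the Weil representation, J. London Math. Soc. 77 (2008), 221--239.
\bibitem{We} A.~Weil, Basic number theory, 3rd ed., Springer, 1974.
\end{thebibliography}
\end{document}
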